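\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathfrak D}
\newcommand{\dH}{d_{\mathsf H}}
\newcommand{\distH}{\dist_{\mathsf H}}

\begin{document}
\title{Two-sided spectral estimates for dynamically-defined operator families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Lipschitz actions of groups of strict polynomial growth, Beckus and Takase bounded the distance between the spectra of two subsystems by the square root of the Hausdorff distance between the subsystems. We replace the square root by an explicit dynamical quantity. The new bound needs no assumption on growth or on the regularity of the action, and it is attained, up to a constant, for \emph{every} pair of subsystems. This converse holds for matrix-valued kernels over every finitely generated group. It also holds for site-dependent scalar kernels in the setting of Beckus and Takase when the group metric is coarsely geodesic, and it is false for covariant scalar kernels. We determine in the same two-sided sense how the estimate depends on the width of a gap. In particular, for self-adjoint kernels with a finite second moment, the exponents $\frac12$ and $1$ of Beckus and Takase improve to the sharp exponents $\frac23$ and $2$ at the edges of open gaps.
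\end{abstract}
\maketitle

\section{Introduction}

The almost Mathieu operator
\[
(H_{\alpha,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+2\cos(2\pi(\theta+n\alpha))\psi(n)
\]
is the standard example of an operator whose coefficients are read off along an orbit. The union of its spectra over $\theta$, plotted against $\alpha$, is Hofstadter's butterfly. Avron, van Mouche and Simon \cite{AMS}, improving on \cite{CEY}, proved that this union is $\frac12$-H\"older continuous in $\alpha$. The square root appears where a gap closes \cite{HS,RB}, and the edges of open gaps are more regular \cite{Bel}. We study the corresponding questions for a general dynamical system.

\subsubsection*{Motivation: the theorem of Beckus and Takase}
Let $G$ be a unimodular second-countable locally compact group with Haar measure $\lambda$. Fix a proper left-invariant metric $\ell$ generating its topology, and write $|g|=\ell(g,e)$ and $B(r)=\{g:|g|<r\}$. Let $G$ act continuously on a metrizable space $Z$, and let $d$ be a continuous pseudometric on $Z$. Put
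\[
d_g(x,y)=d(g^{-1}x,g^{-1}y).
\]
The letters $X,Y$ denote subsystems, that is, nonempty closed invariant subsets of $Z$. Their Hausdorff distance is $\dH(X,Y)$.

A \emph{kernel} is a measurable map $(g,h,z)\mapsto k_g(h,z)\in\C^{N\times N}$. It is \emph{scalar} if $N=1$ and \emph{covariant} if it does not depend on the site $g$. Set
\[
\bar k_z(h)=\esssup_{g}\|k_g(h,g^{-1}z)\|,\qquad m_p=\sup_{z\in Z}\int|h|^p\,\bar k_z(h)\,dh .
\]
We always assume $m_0,m_1<\infty$. The kernel defines operators on $L^2(G;\C^N)$ and a spectrum for each subsystem:
\[
(A_z\psi)(g)=\int k_g(h,g^{-1}z)\psi(gh)\,dh,\qquad \spec(A_X)=\overline{\bigcup_{x\in X}\spec(A_x)} .
\]
We call $k$ normal or self-adjoint if every $A_z$ is. We call it \emph{Lipschitz} if there is $c_k\in L^1(G)$ with
\[
\|k_g(h,z)-k_g(h,z')\|\le c_k(h)\,d(z,z')\quad\text{for a.e.\ $h$ and all $g,z,z'$},
\]
and we then write $L=\|c_k\|_1$. We call it \emph{locally constant} if, for some $\rho_0>0$ and a.e.\ $h$, the inequality $d(z,z')<\rho_0$ implies $k_g(h,z)=k_g(h,z')$ for all $g$.

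Beckus and Takase work with scalar covariant normal kernels and impose two further conditions.
\begin{enumerate}
\item[(A)] There is $c_\alpha>0$ with $d_g(x,y)\le(c_\alpha|g|+1)\,d(x,y)$ for all $g,x,y$.
\item[(P)] There are $\nu\ge1$ and $c_0,c_1>0$ with $c_0r^\nu\le\lambda(B(r))\le c_1r^\nu$ for all $r\ge1$.
\end{enumerate}
Their main theorem \cite[Theorem 1.3]{BT} states that, for small $\dH(X,Y)$,
\begin{equation}\label{eq:BT}
\distH(\spec(A_X),\spec(A_Y))\le
\begin{cases}
C\,\dH(X,Y)^{1/2}&\text{if $k$ is Lipschitz},\\
C\,\dH(X,Y)&\text{if $k$ is locally constant}.
\end{cases}
\end{equation}
This unifies \cite{AMS} and the subshift estimate of \cite{BBC}. Matrix-valued kernels and the lamplighter group are treated in \cite{Bec}.

\subsubsection*{Motivation: two remaining questions}
The exponents in \eqref{eq:BT} are known to be optimal in particular examples \cite{BBT,HS,RB}. This does not tell us the best estimate for a \emph{given} pair $X,Y$, with or without (A) and (P).

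Moreover, \eqref{eq:BT} treats wide and narrow gaps alike. For a self-adjoint kernel and $0<\gamma\le1$, we measure how far one spectrum reaches into the gaps of the other by
\[
\depth_\gamma(X|Y)=\sup\,\min\{E-a,\,b-E\}.
\]
The supremum is over all intervals $(a,b)$ of length $\gamma$ that miss $\spec(A_Y)$ and all $E\in(a,b)\cap\spec(A_X)$, with $\sup\emptyset=0$. We ask for the best estimate of this quantity as well.

\subsubsection*{This work: an estimate and its converse}
We compare the orbit of $x\in X$ with a slowly varying random orbit in $Y$. A \emph{patching} on a compact set $F\subseteq G$ consists of points $y_1,\dots,y_n\in Y$ and a Lipschitz map
\[
\xi=(\xi_1,\dots,\xi_n):F\to[0,1]^n\quad\text{with}\quad\sum_i\xi_i^2=1 .
\]
Its Lipschitz constant $\Lip(\xi)$ refers to the Euclidean norm. One may think of $\xi_i(g)^2$ as the probability of following $y_i$ at the site $g$. For $\gamma\ge0$ let $u_\gamma(t)=t(t+\gamma)$. The \emph{cost} of the patching is
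\[
\max\Bigl\{\Lip(\xi)^2,\ \sup_{g\in F}\sum_i\xi_i(g)^2\,u_\gamma\bigl(d_g(x,y_i)\bigr)\Bigr\}.
\]
Define
\begin{gather*}
\Lambda_\gamma(X|Y)=\sup_{x\in X}\ \sup_{F\text{ compact}}\ \inf_{\text{patchings on }F}\text{cost},\\
\D(X,Y)=\max\{\Lambda_0(X|Y),\Lambda_0(Y|X)\}^{1/2}.
\end{gather*}
No operator enters these definitions. For $G=\Z$, Lemma~\ref{lem:Z} identifies $\D$, up to constants, with the least $\varepsilon$ for which orbit segments of length $1/\varepsilon$ in either subsystem are $\varepsilon$-shadowed in mean square by a random orbit of the other.

The first theorem assumes neither (A), nor (P), nor amenability.

\begin{thm}\label{thm:upper}
Let $k$ be a Lipschitz kernel and let $X,Y$ be subsystems.
\begin{enumerate}[(a)]
\item If $k$ is normal, then
\[
\distH(\spec(A_X),\spec(A_Y))\le(L+m_1)\,\D(X,Y).
\]
\item If $k$ is self-adjoint and $m_2<\infty$, then for $0<\gamma\le1$,
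\[
\depth_\gamma(X|Y)\le\min\Bigl\{\frac\gamma2,\ 2\bigl((L+m_1)^2+L+m_2\bigr)\frac{\Lambda_\gamma(X|Y)}{\gamma}\Bigr\}.
\]
\end{enumerate}
\end{thm}

Neither estimate can be improved, beyond a constant factor, for any pair. Call $\ell$ \emph{coarsely geodesic} if, for some $c_\ell\ge1$, any $g,g'$ are joined by a chain of at most $c_\ell\,\ell(g,g')+1$ steps of length at most $c_\ell$. Word metrics and Riemannian metrics have this property.

\begin{thm}\label{thm:lower}
Assume $d\le1$, and consider either of the following cases.
\begin{enumerate}[(I)]
\item $G$ is discrete and $\ell$ is the word metric of a finite symmetric generating set $S$. The admissible kernels are the covariant ones, of any size $N$.
\item Conditions \textup{(A)} and \textup{(P)} hold and $\ell$ is coarsely geodesic. The admissible kernels are the scalar ones.
\end{enumerate}
There are $c,C_0>0$, depending only on $(G,\ell,\lambda)$ and in case \textup{(II)} on $c_\alpha$, with the following property. Let $\mathcal K$ be the class of admissible self-adjoint Lipschitz kernels with $L,m_1,m_2\le C_0$. Then for all subsystems $X,Y$ and all $0<\gamma\le1$,
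\begin{align*}
\sup_{k\in\mathcal K}\distH(\spec(A_X),\spec(A_Y))&\ge c\,\D(X,Y),\\
\sup_{k\in\mathcal K}\depth_\gamma(X|Y)&\ge c\min\Bigl\{\gamma,\frac{\Lambda_\gamma(X|Y)}\gamma\Bigr\}.
\end{align*}
In case \textup{(I)} one can take $c=\frac12$ and $C_0=2|S|+2$.
\end{thm}

Under the hypotheses of \cite{BT} we recover \eqref{eq:BT}, up to the values of the constants, and obtain better exponents in open gaps.

\begin{cor}\label{cor:main}
Assume \textup{(A)} and \textup{(P)}, and let $\dH(X,Y)<\delta\le1$. Then $\D(X,Y)\le C\delta^{1/2}$, and \eqref{eq:BT} holds for all normal kernels, with $\delta$ in place of $\dH(X,Y)$. If $k$ is self-adjoint and $m_2<\infty$, then for $0<\gamma\le1$,
\[
\depth_\gamma(X|Y)\le
\begin{cases}
C\,\delta^{2/3}\gamma^{-1/3}&\text{if $k$ is Lipschitz},\\
C\,\delta^{2}\gamma^{-1}&\text{if $k$ is locally constant}.
\end{cases}
\]
The constants do not depend on $X,Y,\delta,\gamma$.
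\end{cor}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item The corollary shows that the rates in \eqref{eq:BT} can occur only in gaps of width $O(\delta^{1/2})$ and $O(\delta)$, respectively. Suppose a gap of $\spec(A_Y)$ has width at least $\gamma$ and the two spectra are $\gamma/8$-close. Then corresponding edges differ by at most the larger of $\depth_{\gamma/2}(X|Y)$ and $\depth_{\gamma/2}(Y|X)$. Thus the edges of open gaps move by $O(\delta^{2/3})$ and $O(\delta^2)$. Section~\ref{sec:ex} shows that both depth estimates are sharp in $\delta$ and $\gamma$, and that $m_2$ cannot be replaced by $m_1$.
\item One would like Theorem~\ref{thm:lower} for kernels that are both scalar and covariant. That statement is false, already for rotations of the circle; see Theorem~\ref{thm:qp}(c). The site dependence in case (II) amounts to adding a passive environment: $k$ defines the covariant kernel $(h,(z,t))\mapsto k_{t^{-1}}(h,z)$ on $Z\times G$, and its spectrum on $X\times G$ is $\spec(A_X)$.
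\item We do not determine the best constants, and we prove no converse for metrics that are not coarsely geodesic.
\end{enumerate}
\end{rmk}

\subsubsection*{This work: final remarks}
Cutting off approximate eigenvectors goes back to \cite{AMS,CEY}, and Lipschitz partitions of unity are used in \cite{BBC}. Recent estimates comparing an operator with its finite patches are given in \cite{CLS} for countable abelian groups and in \cite{Wit} for doubling spaces. A patching differs from these constructions in that the orbits need only be close on average, and the weights $\xi_i$ may be adapted to the pair.

Our gap estimate combines the IMS localization formula \cite{CFKS} with the Kato--Temple argument \cite{Kato}. Quadratic polynomials were applied to gap edges of abstract operator fields in \cite{BB}. For smooth symbols of special form, gap edges are Lipschitz \cite{Bel,CP}, and \cite{CP} tracks the width of the gap. The exponent $\frac23$ is what remains true for general Lipschitz data.

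The converse rests on convex duality. Related dualities are used for property~A in \cite{BN,Sako}. Testing operator tuples against all matrix coefficients is the idea behind the matrix range distance of \cite{GPSS}, which is related there to dilations.

Section~\ref{sec:ex} computes $\Lambda_\gamma$ in examples. Section~\ref{sec:pre} collects tools, Section~\ref{sec:proof} proves the results above, and Section~\ref{sec:Z} proves the formula for $G=\Z$.

\section{Example Applications}\label{sec:ex}

For $G=\Z$ we write $\tau z=(-1)\cdot z$, so that $d_n(x,y)=d(\tau^nx,\tau^ny)$. The proofs in this section use Lemmas~\ref{lem:block} and~\ref{lem:Z}.

\subsection{Quasiperiodic and Skew-shift Operators}
Fix $q\ge1$. On $Z=\R\times\T^q$, let $d$ be the maximum metric truncated at $1$, and let
\[
\tau(\alpha,\theta_1,\dots,\theta_q)=(\alpha,\ \theta_1+\alpha,\ \theta_2+\theta_1,\ \dots,\ \theta_q+\theta_{q-1}),\qquad X_\alpha=\{\alpha\}\times\T^q .
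\]
The case $q=1$ is the rotation, which satisfies (A), and $q=2$ is the skew-shift. Write $\|\theta\|$ for the distance from $\theta$ to $0$ in $\T$. Constants in this subsection depend only on $q$.

\begin{thm}\label{thm:qp}\leavevmode
\begin{enumerate}[(a)]
\item If $\delta=|\alpha-\alpha'|\le\frac12$ and $0\le\gamma\le1$, then
\[
\Lambda_\gamma(X_\alpha|X_{\alpha'})\asymp\delta^{2/(q+1)}+(\gamma\delta)^{2/(q+2)} .
\]
In particular, $\D(X_\alpha,X_{\alpha'})\asymp|\alpha-\alpha'|^{1/(q+1)}$.
\item Let $0<\delta\le4^{-q-2}$ and $\delta^{1/(q+1)}\le\gamma\le1$. Let $A_z$ be the Schr\"odinger operator on $\ell^2(\Z)$ whose potential is $\gamma+\|\theta_q(\tau^nz)\|$ at even $n$ and $0$ at odd $n$. Then both $\depth_\gamma(X_0|X_\delta)$ and $\distH(\spec(A_{X_0}),\spec(A_{X_\delta}))$ are at least
\[
c\,\delta^{2/(q+2)}\gamma^{-q/(q+2)} .
\]
\item Let $q=1$. Every scalar covariant self-adjoint Lipschitz kernel satisfies
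\[
\distH(\spec(A_{X_\alpha}),\spec(A_{X_{-\alpha}}))\le2L|\alpha| .
\]
\end{enumerate}
\end{thm}

By (a) and Theorem~\ref{thm:lower}, the exponents $\frac12$ and $\frac13$ obtained in \cite{BT} for $q=1,2$ are attained within $\mathcal K$ at every pair of nearby frequencies. For $q=1$ and $\gamma=0$ this is close to the two-sided estimates for rotation algebras in \cite{GS,HR}.

The operators in (b) are scalar and become covariant on $Z\times\Z/2\Z$. They attain the bound of Theorem~\ref{thm:upper}(b) throughout the stated range, and that of Theorem~\ref{thm:upper}(a) when $\gamma=\delta^{1/(q+1)}$. Part (c) disproves the scalar covariant converse, because $\D(X_\alpha,X_{-\alpha})\asymp|\alpha|^{1/2}$ for small $\alpha$.

\begin{proof}
For $z\in X_\alpha$ we have $\theta_q(\tau^nz)=\theta_q+n\theta_{q-1}+\dots+\binom nq\alpha$. Hence, for all integers $n,N$,
\begin{equation}\label{eq:diff}
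\sum_{j=0}^q(-1)^{q-j}\binom qj\theta_q(\tau^{n+jN}z)=N^q\alpha\quad\text{in }\T .
\end{equation}

(a) We may assume $\delta>0$. Put $\rho=\max\{\delta^{1/(q+1)},(\gamma\delta)^{1/(q+2)}\}\le1$. Then
\[
\rho^{-q}\delta\le\rho,\qquad\rho^2\le u_\gamma(\rho^{-q}\delta)\le2\rho^2 .
\]
We use the notation of Lemma~\ref{lem:Z}. If $x\in X_\alpha$ and $y\in X_{\alpha'}$ have the same torus coordinates, then $d_n(x,y)\le\rho^{-q}\delta$ for $0\le n\le1/\rho$. Taking $r=\lfloor1/\rho\rfloor$ gives $\Theta_\gamma\le2\rho^2$.

Conversely, let $N=\max\{1,\lfloor1/(2\rho)\rfloor\}$. Then $1/(4\rho)\le N\le1/\rho$ and $N^q\delta\le\frac12$. By \eqref{eq:diff}, for any $x\in X_\alpha$ and $y\in X_{\alpha'}$ there is $j\in\{0,\dots,q\}$ with
\[
d_{jN}(x,y)\ge2^{-q}N^q\delta\ge8^{-q}\rho^{-q}\delta .
\]
Thus $s_\gamma(r)\ge64^{-q}\rho^2/(q+1)$ for $r\ge qN$, while $(r+1)^{-2}\ge\rho^2/q^2$ for $r<qN$. Hence $\Theta_\gamma\asymp\rho^2$.

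(b) At $z=0$, the bounded sequence $\psi(2j)=(-1)^j$, $\psi(2j+1)=0$ solves $A_0\psi=\gamma\psi$. So $\gamma\in\spec(A_{X_0})$.

Let $z\in X_\delta$. Separating even and odd sites and changing signs puts $A_z$ in the form of Lemma~\ref{lem:block}, with $Qf(j)=f(j+1)-f(j)$ and $P(j)=\|\theta_q(\tau^{2j}z)\|$. Here $\rho=(\gamma\delta)^{1/(q+2)}\le\min\{\gamma,\frac14\}$. Take $N=\lfloor1/(4\rho)\rfloor\ge1/(8\rho)$, so that $(2N)^q\delta\le\frac12$. By \eqref{eq:diff} with step $2N$, for each $j$ there is $j'\in\{j,j+N,\dots,j+qN\}$ with
\[
\gamma P(j')\ge\gamma N^q\delta\ge8^{-q}\rho^2 .
\]
Therefore
\[
|f(j)|^2\le2\cdot8^q\rho^{-2}\gamma P(j')|f(j')|^2+2qN\sum_{i=j}^{j+qN-1}|Qf(i)|^2 .
\]
Sum over $j$, noting that each $j'$ is used at most $q+1$ times. This gives $Q^*Q+\gamma P\ge c\rho^2$ with $0<c\le1$. Lemma~\ref{lem:block} now gives the lower bound $c\rho^2/(2\gamma)$.

(c) Let $J\psi(n)=\overline{\psi(-n)}$. The $(n,n+h)$ entries of $JA_{(\alpha,\theta)}J$ and $A_{(-\alpha,\theta)}$ are
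\[
\overline{k(-h,(\alpha,\theta-n\alpha))}\quad\text{and}\quad k(h,(-\alpha,\theta-n\alpha)).
\]
Self-adjointness at frequency $0$ gives $\overline{k(-h,(0,\theta'))}=k(h,(0,\theta'))$ for all $\theta'$. So the two entries differ by at most $(c_k(-h)+c_k(h))|\alpha|$, and the two self-adjoint operators differ by at most $2L|\alpha|$ in norm. Conjugation by $J$ preserves the spectrum.
\end{proof}

\begin{rmk}
Let $q=1$, $\delta\le\frac14$ and $N=\lfloor\delta^{-1/2}\rfloor$. The operators
\[
(A_z\psi)(n)=N^{-1}\bigl(2\psi(n)-\psi(n+N)-\psi(n-N)\bigr)+\|\theta_1+n\alpha\|\psi(n)
\]
have $L=1$ and $m_1=2$. The bottom of $\spec(A_{X_0})$ is $0$. The bottom of $\spec(A_{X_\delta})$ is at least $c\delta^{1/2}$, because one of any two sites $n,n+N$ carries a potential of at least $N\delta/2$. Hence a bound on the first moment alone gives no improvement in open gaps.
\end{rmk}

\subsection{Subshift Operators}
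Let $Z=\mathcal A^G$ for a finite alphabet $\mathcal A$. Let $d(x,y)$ be $1$ if $x$ and $y$ differ at the origin and $0$ otherwise. Lipschitz kernels for $d$ are locally constant for the subshift metric of \cite{BBC,BT}, in which two configurations that first differ at radius $r$ have distance about $1/(r+1)$. Write $\dH'$ for the Hausdorff distance of that metric.

\begin{thm}\label{thm:sub}\leavevmode
\begin{enumerate}[(a)]
\item Let $G=\Z$ and $X\not\subseteq Y$. Let $n$ be the length of the shortest word that occurs in $X$ but not in $Y$. Then for $0\le\gamma\le1$,
\[
\tfrac14n^{-2}\le\Lambda_\gamma(X|Y)\le4\pi^2n^{-2}.
\]
Consequently $\D\asymp\dH'$ on the set of all subshifts.
\item Let $G=\Z^D$ and let $R\ge1$ be an integer. Suppose that for each $x\in X$ and each coset of $R\Z^D$, some $y\in Y$ agrees with $x$ outside that coset. Then $\Lambda_0(X|Y)\le R^{-D}$.
\end{enumerate}
\end{thm}

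By (a), both locally constant estimates in Corollary~\ref{cor:main} are sharp, and in one dimension the Lipschitz estimate is attained for every pair of subshifts.

In higher dimensions this fails. Let $Y$ be the orbit of the indicator function of $R\Z^D$, and let $X=Y\cup\{0\}$. Then $\dH'(X,Y)\asymp1/R$, so \eqref{eq:BT} gives $O(1/R)$. Part (b) and Theorem~\ref{thm:upper} give $O(R^{-D/2})$, which is better for $D\ge3$.

\begin{proof}
(a) Shift the missing word to the positions $0,\dots,n-1$. Every $y\in Y$ differs from it somewhere, so $s_\gamma(r)\ge1/n$ for $r\ge n-1$. For smaller $r$ we have $(r+1)^{-2}\ge n^{-2}$. Hence $\Theta_\gamma\ge n^{-2}$.

If $n\ge2$, then $s_\gamma(n-2)=0$, so $\Theta_\gamma\le(n-1)^{-2}\le4n^{-2}$. If $n=1$, a constant patching has cost at most $2$. Now apply Lemma~\ref{lem:Z}.

(b) Take one point $y_i$ for each coset, with constant weight $\xi_i=R^{-D/2}$. At each site at most one of these points differs from $x$.
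\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Integral Operators}
Suppose an integral operator $K$ has a possibly rectangular matrix kernel with $\|K(g,gh)\|\le f(h)$ almost everywhere. Minkowski's inequality and unimodularity give the Schur bound $\|K\|\le\|f\|_1$.

The integral kernel of $A_z$ is $A_z(g,g')=k_g(g^{-1}g',g^{-1}z)$. Almost everywhere,
\begin{equation}\label{eq:ker}
\|A_x(g,gh)\|\le\bar k_x(h),\qquad\|(A_y-A_x)(g,gh)\|\le c_k(h)\,d_g(x,y),
\end{equation}
where the second bound is for Lipschitz kernels.

\subsection{Block Operators}
All our lower bounds come from the following gap.

\begin{lem}\label{lem:block}
Let $\gamma,\Lambda>0$ and $\beta=\frac12\min\{\gamma,\Lambda/\gamma\}$.
\begin{enumerate}[(a)]
\item If $P\ge0$ and $Q$ are bounded Hilbert space operators with $Q^*Q+\gamma P\ge\Lambda$, then
\[
\begin{pmatrix}\gamma+P&Q^*\\Q&0\end{pmatrix}
\]
has no spectrum in $(0,\gamma+\beta)$.
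\item If $\gamma\in\spec(A_X)$ and $(0,\gamma+\beta)$ misses $\spec(A_Y)$, then both $\depth_\gamma(X|Y)$ and $\distH(\spec(A_X),\spec(A_Y))$ are at least $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Schur complement, $E>0$ is in the resolvent set if $Q^*Q+EP-E(E-\gamma)$ is invertible. For $E<\gamma$ this operator is at least $E(\gamma-E)>0$. For $\gamma\le E<\gamma+\beta$ it is at least $\Lambda-\frac32\gamma\beta>0$.

(b) Use the point $\gamma$ in the interval $(\beta,\gamma+\beta)$.
\end{proof}

\subsection{Strict Polynomial Growth}
The next lemma restates the tent function construction of \cite{BT} in terms of patchings.

\begin{lem}\label{lem:tent}
Assume \textup{(A)} and \textup{(P)}. Let $\dH(X,Y)<\delta$, $x\in X$ and $r\ge2$. Every compact $F$ carries a patching with
\[
\Lip(\xi)\le\frac{(2^{\nu+3}c_1/c_0)^{1/2}}r,\qquad d_g(x,y_i)\le(c_\alpha r+1)\delta\ \text{ whenever }\xi_i(g)\ne0 .
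\]
\end{lem}

\begin{proof}
By invariance, for each $j\in G$ some $y\in Y$ has $d_j(x,y)<\delta$, and this condition is open in $j$. So the compact set $F\overline{B(r)}$ has a finite Borel partition $J_1,\dots,J_n$, with points $y_i\in Y$ such that $d_j(x,y_i)<\delta$ for $j\in J_i$. Put
\[
\chi_g(j)=(r-\ell(j,g))_+,\qquad\xi_i(g)=\|1_{J_i}\chi_g\|_2/\|\chi_e\|_2 .
\]
Then $\sum_i\xi_i^2=1$ on $F$, and $\|\xi(g)-\xi(g')\|\le\|\chi_g-\chi_{g'}\|_2/\|\chi_e\|_2$. By (P),
\[
\|\chi_g-\chi_{g'}\|_2^2\le2c_1r^\nu\ell(g,g')^2,\qquad\|\chi_e\|_2^2\ge c_0(r/2)^{\nu+2}.
\]
This gives the Lipschitz bound. If $\xi_i(g)\ne0$, then $\ell(j,g)<r$ for some $j\in J_i$, and (A) gives the second bound.
\end{proof}

\subsection{Shadowing over the Integers}
Let $G=\Z$. For integers $r\ge0$ put
\[
s_\gamma(r)=\sup_{x\in X}\,\inf_\mu\,\max_{0\le n\le r}\int u_\gamma(d_n(x,y))\,d\mu(y),
\]
where $\mu$ runs over the finitely supported probability measures on $Y$. Set
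\[
\Theta_\gamma=\inf_{r\ge0}\max\{s_\gamma(r),(r+1)^{-2}\}.
\]

\begin{lem}\label{lem:Z}
For every $\gamma\ge0$ we have $\frac14\Theta_\gamma\le\Lambda_\gamma(X|Y)\le\pi^2\Theta_\gamma$.
\end{lem}

The proof is in Section~\ref{sec:Z}.

\section{Proof of Main Results}\label{sec:proof}

\subsection{The Upper Bounds}

\begin{lem}\label{lem:transfer}
Let $k$ be normal and Lipschitz, $x\in X$, $E\in\spec(A_x)$ and $\kappa>0$. Suppose that every compact $F$ carries a patching with $\Lip(\xi)\le\kappa$ and
\[
\sum_i\xi_i(g)^2d_g(x,y_i)^2\le\eta_2^2\qquad(g\in F).
\]
\begin{enumerate}[(a)]
\item We have $\dist(E,\spec(A_Y))\le L\eta_2+m_1\kappa$.
\item Suppose in addition that $k$ is self-adjoint and that these patchings satisfy $\sum_i\xi_i(g)^2d_g(x,y_i)\le\eta_1$ on $F$. If $E\in(a,b)$ and $(a,b)$ misses $\spec(A_Y)$, then
\[
(E-a)(b-E)\le(L\eta_2+m_1\kappa)^2+(b-a)\bigl(L\eta_1+\tfrac12m_2\kappa^2\bigr).
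\]
\end{enumerate}
If $k_g(\cdot,g^{-1}y_i)=k_g(\cdot,g^{-1}x)$ a.e.\ whenever $\xi_i(g)\ne0$, then both conclusions hold with $L=0$, and $k$ need not be Lipschitz.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. By normality there is a unit vector $\psi$, vanishing outside a compact set $K$, with $\|(A_x^*-\bar E)\psi\|<\varepsilon$. Take a patching on $F=K\{h:|h|\le1/\kappa\}$ and extend $\xi$ by zero. Then
\begin{equation}\label{eq:lip}
\|\xi(g)-\xi(gh)\|\le\kappa|h|\qquad(g\in K,\ h\in G),
\end{equation}
because the left side equals $1$ when $gh\notin F$. Define
\[
\mathbf A=\bigoplus_iA_{y_i},\qquad W\varphi=(\xi_i\varphi)_i,\qquad\Phi=W\psi .
\]
Then $\|W\|\le1$ and $\|\Phi\|=1$. The operator $\mathbf A$ is normal, and its spectrum lies in $\spec(A_Y)$.

(a) The kernel of $W^*\mathbf A-A_xW^*$ at $(g,gh)$ is the row with blocks
\[
\xi_i(g)\,(A_{y_i}-A_x)(g,gh)+\bigl(\xi_i(g)-\xi_i(gh)\bigr)A_x(g,gh).
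\]
For $g\in K$, \eqref{eq:ker} and \eqref{eq:lip} bound the norm of this row by $c_k(h)\eta_2+\kappa|h|\bar k_x(h)$. The Schur bound gives
\[
\|1_K(W^*\mathbf A-A_xW^*)\|\le L\eta_2+m_1\kappa .
\]
Taking adjoints and applying the result to $\psi$, we obtain
\begin{equation}\label{eq:first}
\|(\mathbf A^*-\bar E)\Phi\|\le L\eta_2+m_1\kappa+\varepsilon .
\end{equation}
Since $\mathbf A$ is normal and $\varepsilon$ is arbitrary, this proves (a).

(b) For $g$ and $g'=gh$ in $K$, the kernel of $W^*\mathbf AW-A_x$ is
\begin{equation}\label{eq:IMS}
\sum_i\xi_i(g)\xi_i(g')\,(A_{y_i}-A_x)(g,g')-\tfrac12\|\xi(g)-\xi(g')\|^2A_x(g,g').
\end{equation}
By self-adjointness, \eqref{eq:ker} can be applied at either endpoint. The geometric mean of the two bounds gives
\[
\|(A_{y_i}-A_x)(g,g')\|\le\bigl(c_k(h)\,c_k(h^{-1})\,d_g(x,y_i)\,d_{g'}(x,y_i)\bigr)^{1/2}.
\]
By Cauchy--Schwarz in $i$, the norm of \eqref{eq:IMS} is at most
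\[
\bigl(c_k(h)c_k(h^{-1})\bigr)^{1/2}\eta_1+\tfrac12\kappa^2|h|^2\bar k_x(h).
\]
Haar measure is invariant under inversion, so the integral of this function is at most $L\eta_1+\frac12m_2\kappa^2$. The Schur bound yields
\begin{equation}\label{eq:second}
|\langle\Phi,(\mathbf A-E)\Phi\rangle|\le L\eta_1+\tfrac12m_2\kappa^2+\varepsilon .
\end{equation}
Finally, $(\mathbf A-a)(\mathbf A-b)\ge0$. Its expectation in $\Phi$ gives
\[
(E-a)(b-E)\le\|(\mathbf A-E)\Phi\|^2+(2E-a-b)\langle\Phi,(\mathbf A-E)\Phi\rangle .
\]
Insert \eqref{eq:first}, \eqref{eq:second} and $|2E-a-b|\le b-a$, and let $\varepsilon\to0$.

For the last assertion, note that $(A_{y_i}-A_x)(g,g')$ only occurs multiplied by $\xi_i(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By continuity it suffices to consider $E\in\spec(A_x)$ with $x\in X$.

For (a), take $\Lambda>\Lambda_0(X|Y)$ and apply Lemma~\ref{lem:transfer}(a) with $\kappa=\eta_2=\Lambda^{1/2}$. Then exchange $X$ and $Y$.

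For (b), take $\Lambda>\Lambda_\gamma(X|Y)$ and apply Lemma~\ref{lem:transfer}(b) with $\kappa=\eta_2=\Lambda^{1/2}$ and $\eta_1=\Lambda/\gamma$. Since $b-a=\gamma\le1$, we get
\[
(E-a)(b-E)\le\bigl((L+m_1)^2+L+m_2\bigr)\Lambda .
\]
It remains to note that $\min\{E-a,b-E\}$ is at most $\gamma/2$ and at most $2(E-a)(b-E)/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lemma~\ref{lem:tent} gives, for $r\ge2$,
\[
\Lambda_\gamma(X|Y)\le C\bigl(r^{-2}+r^2\delta^2+\gamma r\delta\bigr).
\]
The choice $r=2\delta^{-1/2}$ gives $\Lambda_0(X|Y)\le C\delta$, and the same holds with $X$ and $Y$ exchanged. If $\gamma\ge\delta^{1/2}$, the choice $r=2(\gamma\delta)^{-1/3}$ gives $\Lambda_\gamma(X|Y)\le C(\gamma\delta)^{2/3}$. If $\gamma<\delta^{1/2}$, then $\gamma\le\delta^{2/3}\gamma^{-1/3}$. Theorem~\ref{thm:upper} now proves the claims for Lipschitz kernels.

For a locally constant kernel, take $r=\rho_0/(2(c_\alpha+1)\delta)$. If $r<2$, then $\delta$ is bounded below and the claims are trivial. Otherwise $(c_\alpha r+1)\delta<\rho_0$. Lemma~\ref{lem:transfer} then applies with $L=0$ and $\kappa=C\delta$. It gives $\dist(E,\spec(A_Y))\le C\delta$ and, in the self-adjoint case, $(E-a)(b-E)\le C\delta^2$.
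\end{proof}

\subsection{The Converse}
We first turn the absence of a cheap patching into a finite matrix with a gap. We then realize this matrix by a kernel.

Consider a finite simple graph with vertex set $V\subseteq G$. The \emph{graph cost} of a patching on $V$ is its cost with $\Lip(\xi)^2$ replaced by the maximum of $\|\xi(v)-\xi(v')\|^2$ over the edges $vv'$.

\begin{lem}\label{lem:dual}
Let $x\in X$ and $\gamma,\Lambda>0$, and suppose that no patching on $V$ has graph cost at most $\Lambda$. Then there are a nonempty subgraph $(V_0,\mathcal E_0)$ and a matrix $\partial:\C^{V_0}\to\C^{\mathcal E_0}$ with the following properties.
\begin{enumerate}[(a)]
\item The entries of $\partial$ have modulus at most $\sqrt2$, and they vanish unless the vertex is an endpoint of the edge.
\item Let $D_z=\operatorname{diag}(d_v(x,z))_{v\in V_0}$ and $\beta=\frac12\min\{\gamma,\Lambda/\gamma\}$. The Hermitian matrices
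\[
M(z)=\begin{pmatrix}\gamma+D_z&\partial^*&D_z\\ \partial&0&0\\ D_z&0&0\end{pmatrix}
\]
satisfy $\gamma\in\spec M(x)$ and $(0,\gamma+\beta)\cap\spec M(y)=\emptyset$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
To $y\in Y$ and $\phi:V\to[0,\infty)$ attach the real vector $c(y,\phi)$ with coordinates
\begin{align*}
&(\phi(v)-\phi(v'))^2-\tfrac\Lambda2\bigl(\phi(v)^2+\phi(v')^2\bigr)&&\text{at an edge }vv',\\
&\bigl(u_\gamma(d_v(x,y))-\Lambda\bigr)\phi(v)^2&&\text{at a vertex }v .
\end{align*}
The finite sums of such vectors form a convex cone.

We claim that no sum $\sum_ic(y_i,\phi_i)$ has all its coordinates negative. Suppose one does. The vertex coordinates show that $\Phi(v)=(\phi_i(v))_i$ is nonzero. They also show that $\xi=\Phi/\|\Phi\|$ satisfies $\sum_i\xi_i(v)^2u_\gamma(d_v(x,y_i))<\Lambda$. The edge coordinates give
\[
2\langle\Phi(v),\Phi(v')\rangle>(1-\tfrac\Lambda2)\bigl(\|\Phi(v)\|^2+\|\Phi(v')\|^2\bigr).
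\]
Hence $\langle\xi(v),\xi(v')\rangle\ge1-\Lambda/2$. Indeed, for $\Lambda\le2$ this follows from the inequality of arithmetic and geometric means, and for $\Lambda>2$ it follows from $\xi\ge0$. So $\xi$ has graph cost at most $\Lambda$, a contradiction.

Separate the cone from the open negative orthant. We obtain weights $\mu_{vv'}\ge0$ and $\omega_v\ge0$, not all zero, such that for all $y$ and $\phi$,
\begin{equation}\label{eq:dual}
\sum_{vv'}\mu_{vv'}(\phi(v)-\phi(v'))^2+\sum_v\omega_v\,u_\gamma(d_v(x,y))\,\phi(v)^2\ge\Lambda\sum_vw_v\phi(v)^2 ,
\end{equation}
where $w_v=\omega_v+\frac12\sum_{v'\sim v}\mu_{vv'}$. Let $V_0=\{w>0\}$ and $\mathcal E_0=\{\mu>0\}$. Orient the edges and define
\[
(\partial f)(vv')=\sqrt{\mu_{vv'}}\Bigl(\frac{f(v)}{\sqrt{w_v}}-\frac{f(v')}{\sqrt{w_{v'}}}\Bigr).
\]
Property (a) follows from $\mu_{vv'}\le2\min\{w_v,w_{v'}\}$.

Since $\partial\sqrt w=0$ and $D_x=0$, the vector $(\sqrt w,0,0)$ is an eigenvector of $M(x)$ with eigenvalue $\gamma$. Next apply \eqref{eq:dual} to $\phi=|f|/\sqrt w$, extended by zero, and use $\omega_v\le w_v$. This gives
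\[
\partial^*\partial+D_y^2+\gamma D_y\ge\Lambda\qquad(y\in Y).
\]
Lemma~\ref{lem:block}(a), with $P=D_y$ and $Qf=(\partial f,D_yf)$, completes the proof.
\end{proof}

The matrix $M(z)$ is indexed by $I=V_0\sqcup\mathcal E_0\sqcup V_0$. Give each $i\in I$ a location $p_i\in V_0$: both copies of a vertex are located at that vertex, and an edge is located at its initial vertex. Then $M(z)_{ij}$ vanishes unless $p_i$ and $p_j$ are equal or adjacent. It depends on $z$ only if $p_i=p_j$, and then only through $d_{p_i}(x,z)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We shall find $C_1\ge1$, with $C_1=1$ in case (I), such that the following holds. Whenever $0<\gamma\le1$ and $0<C_1\Lambda<\Lambda_\gamma(X|Y)$, some $k\in\mathcal K$ satisfies
\begin{equation}\label{eq:goal}
\gamma\in\spec(A_X),\qquad(0,\gamma+\beta)\cap\spec(A_Y)=\emptyset,\qquad\beta=\tfrac12\min\{\gamma,\Lambda/\gamma\}.
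\end{equation}
By Lemma~\ref{lem:block}(b), this proves the depth estimate with $c=1/(2C_1)$.

It also proves the distance estimate. Since $d\le1$, constant patchings show that $\Lambda_0(X|Y)\le1$. Given $0<C_1\Lambda<\Lambda_0(X|Y)$, take $\gamma=\Lambda^{1/2}$. This choice is allowed because $\Lambda_\gamma\ge\Lambda_0$, and it gives $\beta=\frac12\Lambda^{1/2}$. Then exchange $X$ and $Y$.

To prove \eqref{eq:goal}, fix $x\in X$ and a compact $F$ on which every patching has cost greater than $C_1\Lambda$.

\smallskip\noindent\emph{Case} (I). We may assume $e\notin S$. Let $V$ be a finite set containing a geodesic between any two points of $F$, with the edges of the Cayley graph. A patching on $V$ of graph cost at most $\Lambda$ would restrict to one on $F$ of cost at most $\Lambda$. So Lemma~\ref{lem:dual} applies. Define a covariant kernel with values in $\C^{I\times I}$ by
\[
k(h,z)_{ij}=\begin{cases}M(p_iz)_{ij}&\text{if }p_j=p_ih,\\0&\text{otherwise.}\end{cases}
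\]
For $t\in G$ and $i\in I$,
\[
(A_z\psi)_i(tp_i)=\sum_jM(t^{-1}z)_{ij}\,\psi_j(tp_j).
\]
Thus $A_z$ is unitarily equivalent to $\bigoplus_{t\in G}M(t^{-1}z)$. It is self-adjoint, and \eqref{eq:goal} follows from the invariance of $Y$.

The kernel is supported in $S\cup\{e\}$. For $s\in S$, the matrix $k(s,z)$ does not depend on $z$ and has at most one nonzero entry in each row and each column. Its norm is therefore at most $\sqrt2$, so $m_1,m_2\le\sqrt2|S|$.

Since $d_v(x,vz)=d(v^{-1}x,z)$, the nonzero part of $k(e,z)-k(e,z')$ is
\[
\bigoplus_{v\in V_0}\bigl(d(v^{-1}x,z)-d(v^{-1}x,z')\bigr)\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
Hence we can take $L=2$. Also $m_0<\infty$ because $d\le1$. So $k\in\mathcal K$.

\smallskip\noindent\emph{Case} (II). Constants now depend only on $(G,\ell,\lambda)$ and $c_\alpha$. Let $n_0=\lceil8^\nu c_1/c_0\rceil$. By (P) the group is infinite, so we can fix $R\ge c_\ell$ such that $B(R)$ contains disjoint nonempty open sets $U_1,\dots,U_{n_0+2}$.

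Let $\Gamma\subseteq G$ be maximal among sets with mutual distances at least $2R$. Join two of its points if their distance is at most $7R$. The balls $vB(R)$, $v\in\Gamma$, are disjoint, and those of the neighbors of $v$ lie in $vB(8R)$. By (P), all degrees are at most $n_0$.

Let $F'\supseteq F$ be a compact set containing, for any two points of $F$, a chain as in the definition of a coarsely geodesic metric. Put $V=\Gamma\cap F'\overline{B(3R)}$. We claim that a patching $\xi$ on $V$ of graph cost at most $\Lambda$ yields a patching on $F$ of cost at most $C_1\Lambda$. For $g\in F'$ define
\[
\vartheta_v(g)=\frac{(3R-\ell(g,v))_+}{\sum_{v'\in\Gamma}(3R-\ell(g,v'))_+},\qquad\zeta(g)=\sum_{v\in V}\vartheta_v(g)\,\xi(v).
\]
The denominator is at least $R$ and has at most $n_0+1$ nonzero terms. So the functions $\vartheta_v$ are uniformly Lipschitz and sum to $1$. Since $\xi\ge0$, we also have $\|\zeta(g)\|\ge1/(n_0+1)$.

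If $\ell(g,g')\le c_\ell$, the vertices with $\vartheta_v(g)+\vartheta_v(g')>0$ are pairwise adjacent. Fixing one of them, $v_0$, we get
\[
\|\zeta(g)-\zeta(g')\|=\Bigl\|\sum_v\bigl(\vartheta_v(g)-\vartheta_v(g')\bigr)\bigl(\xi(v)-\xi(v_0)\bigr)\Bigr\|\le C\Lambda^{1/2}\ell(g,g').
\]
Summing along chains extends this bound to all $g,g'\in F$. Thus $\zeta/\|\zeta\|$ has Lipschitz constant at most $C\Lambda^{1/2}$ on $F$.

Furthermore, $\zeta_i(g)^2\le\sum_v\vartheta_v(g)\xi_i(v)^2$ by convexity. By (A), $d_g\le(3Rc_\alpha+1)d_v$ whenever $\vartheta_v(g)>0$. Hence
\[
\sum_i\frac{\zeta_i(g)^2}{\|\zeta(g)\|^2}\,u_\gamma(d_g(x,y_i))\le(n_0+1)^2(3Rc_\alpha+1)^2\Lambda .
\]
This proves the claim and determines $C_1$.

By the choice of $F$, Lemma~\ref{lem:dual} applies to $V$. At most $n_0+2$ indices share a location. We can therefore assign to each $i\in I$ one of the sets $p_iU_1,\dots,p_iU_{n_0+2}$, so that different indices receive disjoint sets. Let $\varphi_i$ be the $L^2$-normalized indicator function of the set assigned to $i$, and define the scalar kernel
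\[
k_g(h,z)=\sum_{i,j\in I}M(gz)_{ij}\,\varphi_i(g)\,\varphi_j(gh).
\]
Then $A_z$ acts as $M(z)$ on the span of the orthonormal functions $\varphi_i$, and as $0$ on its orthogonal complement. So $A_z$ is self-adjoint and \eqref{eq:goal} holds.

For each $(g,h)$ at most one summand is nonzero. The entries of $M$ are bounded by $2$, so $k$ is uniformly bounded, and it vanishes for $|h|>9R$. The summand depends on $z$ only through $d(p_i^{-1}x,p_i^{-1}gz)$, where $|p_i^{-1}g|<R$. By (A), this function of $z$ is $(c_\alpha R+1)$-Lipschitz. Thus $L,m_0,m_1,m_2$ are bounded by a constant $C_0$, and $k\in\mathcal K$.
\end{proof}

\section{Proof of Lemma~\ref{lem:Z}}\label{sec:Z}

For the upper bound, fix $r\ge0$, $x\in X$ and $s>s_\gamma(r)$. Since $X$ and $Y$ are invariant, for each $j\in\Z$ there is a finitely supported probability measure $\mu_j$ on $Y$ with
\[
\int u_\gamma(d_n(x,y))\,d\mu_j(y)\le s\qquad(j\le n\le j+r).
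\]
Let
\[
\chi(n)=\Bigl(\frac2{r+2}\Bigr)^{1/2}\sin\frac{\pi(n+1)}{r+2}\quad(0\le n\le r),
\]
and $\chi(n)=0$ otherwise. This is a unit vector with
\[
\|\chi(\cdot+1)-\chi\|^2=2-2\cos\frac\pi{r+2}\le\frac{\pi^2}{(r+2)^2}.
\]
Attach to each pair $(j,y)$ the point $y$ and the weight $\xi_{j,y}(n)=\chi(n-j)\mu_j(\{y\})^{1/2}$. On a finite set $F$, only finitely many of these weights are nonzero. They form a patching of cost at most $\max\{\pi^2(r+2)^{-2},s\}$. Hence $\Lambda_\gamma(X|Y)\le\pi^2\Theta_\gamma$.

For the lower bound, let $\Lambda>\Lambda_\gamma(X|Y)$ and $r=\lfloor\frac12\Lambda^{-1/2}\rfloor$. Then $(r+1)^{-2}\le4\Lambda$. Given $x\in X$, take a patching on $\{0,\dots,r\}$ of cost at most $\Lambda$, and put $f_i=\min_{0\le n\le r}\xi_i(n)$. We have
\[
0\le\xi_i(0)-f_i\le\sum_{n=0}^{r-1}|\xi_i(n+1)-\xi_i(n)|,
\]
so $\|f\|\ge1-r\Lambda^{1/2}\ge\frac12$. Let $\mu$ give mass $f_i^2/\|f\|^2$ to $y_i$. For $0\le n\le r$,
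\[
\int u_\gamma(d_n(x,y))\,d\mu(y)\le4\sum_i\xi_i(n)^2u_\gamma(d_n(x,y_i))\le4\Lambda .
\]
Thus $s_\gamma(r)\le4\Lambda$, and $\Theta_\gamma\le4\Lambda$. Letting $\Lambda$ decrease to $\Lambda_\gamma(X|Y)$ finishes the proof.\qed

\end{document}
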